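\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Remark}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\fr}{\mathfrak}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Ricci soliton contact metric manifolds as horospheres]
{Realizations of Ricci soliton contact metric manifolds as horospheres in K\"ahler--Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Hashinaga, Kubo, Taketomi and Tamaru realized the contact metric $(0,4)$-spaces as Ricci soliton real hypersurfaces in noncompact real two-plane Grassmannians. We replace the nullity condition by the integrability of the CR structure, which is necessary for any realization in a K\"ahler manifold. In dimension at least five, we prove that a homogeneous CR-integrable nontrivial Ricci soliton is either a $(0,0)$-space or a horosphere in a homogeneous bounded domain, and that every such domain occurs exactly once. We also prove a realization theorem without homogeneity, assuming that the Ricci operator has the same form as that of a $(\kappa,\mu)$-space. Every Siegel domain gives an example, and most of these are not homogeneous.
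\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\eta,\xi,\ph,g)$ be a contact metric manifold of dimension $2n+1$, and put $H:=\ker\eta$ and $h:=(1/2)\Lie_\xi\ph$. We are concerned with the following class.

\begin{Def}
We say that $M$ is \textit{CR-integrable} if the $i$-eigenbundle $H^{1,0}\subset H\otimes\C$ of $\ph$ is involutive.
\end{Def}

Every contact metric real hypersurface of a K\"ahler manifold is CR-integrable. So are Sasakian manifolds, and more generally the $(\kappa,\mu)$-spaces of Blair, Koufogiorgos and Papantoniou (\cite{BKP}), which are defined by the nullity condition $R(Y,Z)\xi=(\kappa I+\mu h)(\eta(Z)Y-\eta(Y)Z)$.

We write the \textit{Ricci soliton} equation as
\begin{align}\label{eq:soliton}
\Ric=-\lambda g+(1/2)\Lie_Xg .
\end{align}
The soliton is \textit{expanding} if $\lambda>0$, \textit{shrinking} if $\lambda<0$, and \textit{nontrivial} if it is not Einstein. Ghosh and Sharma (\cite{GS}) showed that a non-Sasakian $(\kappa,\mu)$-space which is a nontrivial Ricci soliton is a $(0,0)$-space or a $(0,4)$-space. The former is locally the hypersurface $E^{n+1}\times S^n(4)$ of $\C^{n+1}$. The latter was treated by Cho, Hashinaga, Kubo, Taketomi and Tamaru.

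\begin{Thm}[\cite{CHKTT}]\label{thm:old}
The simply-connected complete $(0,4)$-space of dimension $2n+1\ge5$ is isomorphic to a homogeneous real hypersurface of $G_2^*(\R^{n+3})$, and is an expanding Ricci soliton.
\end{Thm}

This hypersurface is a horosphere from the list of Berndt and Suh (\cite{BS}). Cho (\cite{Cho}) later gave hypersurface models for other $(\kappa,\mu)$-spaces. Dom\'inguez-V\'azquez, Sanmart\'in-L\'opez and Tamaru (\cite{DST}) classified the Ricci soliton subgroups of codimension one in solvable Iwasawa groups. In these works either the nullity condition or the ambient space is prescribed. Under CR-integrability alone, the Einstein case has recently been studied by Cappelletti-Montano (\cite{CM}).

In this paper we treat nontrivial solitons, and construct the ambient space from the soliton equation. Suppose that a K\"ahler manifold has K\"ahler form $i\partial\bar\partial t$, where $|\nabla t|=1$. We call $\{t=0\}$, with unit normal $\nabla t$, a \textit{K\"ahler horosphere}. It is a contact metric manifold. Each Siegel domain $\U$, with its complete K\"ahler--Einstein metric, has a canonical K\"ahler horosphere $M(\U)$ (see Section~\ref{sec:models}). Our main result is the following.

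\begin{Thm}\label{thm:main}
Let $M$ be a connected, complete, CR-integrable contact metric manifold of dimension $2n+1\ge5$ whose metric is a nontrivial Ricci soliton. Assume one of the following$:$
\begin{enumerate}
\item[(H)] the automorphism group of $M$ is transitive,
\item[(R)] the Ricci operator is a linear combination of $I$, $\eta\otimes\xi$ and $h$ with constant coefficients.
\end{enumerate}
Then either $M$ is a shrinking $(0,0)$-space, or $M$ is expanding and isomorphic to a K\"ahler horosphere in a complete K\"ahler--Einstein manifold. In the latter case, {\upshape(H)} implies that $M\cong M(\U)$ for a homogeneous Siegel domain $\U$.
\end{Thm}

Nothing is assumed about the vector field $X$. Every non-Sasakian $(\kappa,\mu)$-space satisfies (R) by \cite{BKP}. The next theorem gives a converse, and shows that (R) is much weaker than the nullity condition.

\begin{Thm}\label{thm:siegel}
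Let $\U\subset\C^{n+1}$, $n\geq 2$, be a Siegel domain over a cone of dimension $k$.
\begin{enumerate}
\item $M(\U)$ is a complete nontrivial Ricci soliton with $\lambda=2(n+1+k)$. It is diffeomorphic to $\R^{2n+1}$ and satisfies {\upshape(R)}.
\item $M(\U)$ and $M(\U')$ are isomorphic if and only if $\U$ and $\U'$ are biholomorphic.
\item If $\U$ is homogeneous, then $M(\U)$ satisfies {\upshape(H)}. Otherwise, the isometry group of $M(\U)$ is not transitive.
\end{enumerate}
\end{Thm}

Thus tube domains over convex cones already give infinite-dimensional families of inhomogeneous examples. Since the homogeneous bounded domains are, up to biholomorphism, the homogeneous Siegel domains (see \cite{PS}), we also obtain a classification.

\begin{Cor}\label{cor}
For $n\ge2$, the map $\U\mapsto M(\U)$ induces a bijection from the biholomorphism classes of homogeneous bounded domains in $\C^{n+1}$ onto the isomorphism classes of connected homogeneous CR-integrable contact metric manifolds of dimension $2n+1$ which are nontrivial expanding Ricci solitons.
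\end{Cor}

The ball corresponds to the Heisenberg group, and $G_2^*(\R^{n+3})$ to the space in Theorem~\ref{thm:old}. No other domain gives a $(\kappa,\mu)$-space. By the known results on homogeneous bounded domains (\cite{PS}), there are exactly four classes in dimension five, and continuous families from dimension thirteen on. We do not know whether the first conclusion of Theorem~\ref{thm:main} holds with neither (H) nor (R).

\section{Notes on CR-integrable contact metric manifolds}\label{sec:contact}

In this section, we fix our conventions and derive the curvature identities that we need. They are versions of standard identities of pseudo-Hermitian geometry (see \cite{Blair,Tanno,CM}).

Put $\omega(Y,Z):=g(\ph Y,Z)$. We use the exterior derivative without the factor $1/2$, so that $d\eta=-2\omega$. A real hypersurface with unit normal $\mathbf n$ in a K\"ahler manifold is given the structure $\xi=-J\mathbf n$, $JY=\ph Y+\eta(Y)\mathbf n$. We write $(Y\wedge Z)W:=g(Z,W)Y-g(Y,W)Z$, and $B^\flat:=g(B\cdot,\cdot)$ for an endomorphism $B$. The tensor $h$ is symmetric, anticommutes with $\ph$, and annihilates $\xi$. Put
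\[
A:=I+h+\eta\otimes\xi,\qquad I_H:=I-\eta\otimes\xi,\qquad P:=-\ph A .
\]
From now on $M$ is CR-integrable and $n\ge2$. By \cite{Tanno}, one has
\begin{align}\label{eq:structure}
\nabla_Y\xi=PY,\qquad \nabla_Y\ph=\xi\wedge AY .
\end{align}
In particular, $\ph$ is parallel for the connection $\nabla^H$ induced on $H$. Let $Q$ be the Ricci operator. We split its $H$-part as $Q^++Q^-$, where $Q^+$ commutes and $Q^-$ anticommutes with $\ph$. Finally, put
\[
\tilde R(Y,Z):=R(Y,Z)-AY\wedge AZ,\qquad C(Y,Z):=(\nabla_YA)Z-(\nabla_ZA)Y .
\]

\begin{Lem}\label{lem:curv}
We have the following$:$
\begin{enumerate}
\item $\tilde R(\ph Y,\ph Z)=\tilde R(Y,Z)$ and $\tilde R(Y,Z)\xi=-\ph C(Y,Z)$ for $Y,Z\in H$.
\item The operator $\ell:=R(\cdot,\xi)\xi$ equals $I_H-h^2+\ph\nabla_\xi h$, and
\[
\Ric(\xi,\xi)=2n-\tr h^2,\qquad Q^-=2(n-1)h+\ph\nabla_\xi h .
\]
\item The $2$-form $(Q\ph+\ph Q)^\flat+\eta\wedge(\ph Q\xi)^\flat$ is closed.
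\end{enumerate}
\end{Lem}

\begin{proof}
The Ricci identities applied to \eqref{eq:structure} give $\tilde R(Y,Z)\xi=-\ph C(Y,Z)$ and $[\tilde R(Y,Z),\ph]=\xi\wedge C(Y,Z)$ for all $Y,Z$. Hence the $H$-part of $\tilde R(Y,Z)$ commutes with $\ph$. Since $\tilde R$ has the symmetries of a curvature tensor, (1) follows.

Since $\nabla_\xi\xi=0$, one has $\ell=-\nabla_\xi P-P^2$, which gives $\ell$ and its trace. Let $\{e_i\}$ be an orthonormal frame of $H$, and put $\tilde r(Y,Z):=\sum g(\tilde R(e_i,Y)Z,e_i)$. This tensor is $\ph$-invariant on $H$. Regarding it as an endomorphism, we have on $H$
\[
Q^++Q^-=\tilde r+\ell+2nA-A^2=(\tilde r+2nI_H-2h^2)+(2(n-1)h+\ph\nabla_\xi h).
\]
This proves (2).

The curvature $R^H(Y,Z)$ of $\nabla^H$ is the $H$-part of $R(Y,Z)+PY\wedge PZ$, and the Chern form $\rho:=(1/2)\tr(\ph R^H)$ is closed. For $Z\in H$ and any $Y$, the first Bianchi identity gives $\tr(\ph\tilde R(Y,Z))=-2\tilde r(Y,\ph Z)$, as in K\"ahler geometry. Thus
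\[
\rho(Y,Z)=-\tilde r(Y,\ph Z)+2\omega(AY,AZ).
\]
This equals $g((Q^+-2n+2)\ph Y,Z)$ if $Y\in H$, and $g(\ph Q\xi,Z)$ if $Y=\xi$. Therefore the form in (3) is $2\rho+4(n-1)\omega$.
\end{proof}

\section{Notes on Ricci solitons}\label{sec:RS}

In this section, we settle the shrinking case and prepare for the expanding case. For a soliton \eqref{eq:soliton}, we put $D:=Q+\lambda I$, so that $\Lie_Xg=2D^\flat$.

\subsection{Solitons of constant scalar curvature}

For a symmetric endomorphism field $B$, put
\[
\square B:=-\Delta B-2\mathring RB,\qquad g((\mathring RB)Y,Z):=\tr\bigl(W\mapsto BR(W,Y)Z\bigr),
\]
where $\Delta=\tr\nabla^2$. A variation $\dot g=2B^\flat$ of the metric gives (see \cite[1.174]{Besse})
\begin{align}\label{eq:variation}
\dot Q=\square B+[Q,B]+\Lie_Wg,\qquad W:=\Div B-(1/2)\nabla\tr B,
\end{align}
where $\Lie_Wg$ is regarded as an endomorphism. On a soliton of constant scalar curvature, we take $B=D$ and then the trace, and obtain
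\begin{align}\label{eq:trace}
\Lie_XQ=\square D,\qquad \tr D^2=\lambda\tr D .
\end{align}
In particular $\lambda\ne0$ if the soliton is nontrivial.

\begin{Prop}\label{prop:shrink}
Let $M$ be a complete nontrivial shrinking soliton. If $\Ric(\xi,\xi)$ and the eigenvalues of $Q$ are constant, then $M$ is a $(0,0)$-space.
\end{Prop}

\begin{proof}
A complete shrinking soliton with Ricci curvature bounded below is gradient (\cite{CZ}), and a complete gradient soliton with constant Ricci eigenvalues is rigid (\cite{FG}). Hence, after passing to the universal cover, $M=E^m\times M'$ with $m\ge1$, where $M'$ is Einstein with positive constant.

Let $V$ be a parallel unit vector field. By Lemma~\ref{lem:curv}~(1), we have $(AY\wedge AZ)V=0$ for $Y,Z\in H^{1,0}$. The map $A$ is injective on $H^{1,0}$, because $hH^{1,0}\subset H^{0,1}$. Since $n\ge2$, it follows that $V\perp AH$. Hence $h=-1$ on the $H$-component of $V$, and $A\ph V=2\ph V$. The function $u:=\eta(V)$ therefore satisfies $\nabla u=2\ph V$ and $|\nabla u|^2=4(1-u^2)$. Its gradient flow shows that $\sup u^2=1$. Thus the component of $\xi$ tangent to $M'$ becomes arbitrarily short. Its length is constant, as $\Ric(\xi,\xi)$ is, and so it vanishes. This yields $R(\cdot,\cdot)\xi=0$.
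\end{proof}

Both cases of the main theorem will be reduced to the next lemma.

\begin{Lem}\label{lem:end}
Let $M$ be a nontrivial expanding soliton of constant scalar curvature with $D\xi=f\xi$. Suppose that at each point there are an orthonormal basis $\{Y_j,\ph Y_j\}$ of $H$ and an integer $0\le r\le n$ such that
\begin{itemize}
\item for $j\le r$, one has $DY_j=fY_j$, $D\ph Y_j=0$, and $hY_j=s_jY_j$ with $f=4s_j(s_j+n)$,
\item for $j>r$, one has $D=f/2$ and $h=0$ on the span of $Y_j$ and $\ph Y_j$.
\end{itemize}
Then $h^3=h$ and $D=(2n+2)A$.
\end{Lem}

\begin{proof}
We have $\tr D=(n+1)f$, $\tr D^2=(n+r+2)f^2/2$, and $\lambda=f-2n+2\sum s_j^2$. Hence \eqref{eq:trace} gives $f>0$ and
\[
(n-r)f=4(n+1)\Bigl(n-\sum s_j^2\Bigr).
\]
If $r=0$, then $f=4n+4$. Let $r\ge1$. The equation $4s(s+n)=f$ has one positive root $s$ and one root less than $-n$. Since $\sum s_j^2\le n$, all $s_j$ equal $s$. Thus $(n-r)s(s+n)+(n+1)rs^2=n(n+1)$. The left side is increasing for $s>0$, so $s=1$ and again $f=4n+4$.
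\end{proof}

\subsection{Homogeneous expanding solitons}

A homogeneous expanding soliton is isometric to a simply-connected solvsoliton, by B\"ohm and Lafuente (\cite{BL}). Every transitive Lie group of its isometries contains a transitive solvable subgroup (\cite{J2}), and hence a simply transitive one (\cite{GW}). The latter is a modification, in the sense of Gordon and Wilson, of a completely solvable solvsoliton (\cite[Theorem~8.2]{J1}), and this modification is normal (\cite[Lemma~4.3]{J3}). We apply these results to the automorphism group of $M$, and use them in the following form.

\begin{Thm}[\cite{BL,GW,J1,J2,J3}]\label{thm:modification}
Let $M$ be an expanding soliton satisfying {\upshape(H)}. Then $M$ is isometric to a simply-connected completely solvable Lie group $S$, and $D$ is a derivation of its Lie algebra $(\fr s,[\,,]_0)$. Moreover, there are an abelian algebra $\fr t$ of skew-symmetric derivations of $\fr s$ and a linear map $\sigma:\fr s\to\fr t$ vanishing on $[\fr s,\fr s]_0+\fr t\fr s$, with the following property. The Euclidean space $\fr s$ with the bracket
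\begin{align}\label{eq:modification}
[Y,Z]:=[Y,Z]_0+\sigma(Y)Z-\sigma(Z)Y
\end{align}
is the metric Lie algebra $\fr r$ of a simply transitive group of automorphisms of $M$.
\end{Thm}

Note that $D$ need not be a derivation of $\fr r$, and that $S$ is not yet known to preserve $\eta$.

\section{The K\"ahler--Einstein models}\label{sec:models}

In this section, we construct the ambient spaces and prove Theorem~\ref{thm:siegel}. We use metrics of the form $\hat g=dt^2+g_t$ with $g_t=g(e^{2tA}\cdot,\cdot)$, which are familiar from the theory of Einstein extensions (\cite{HPW,AN}). For any symmetric $A$ with constant eigenvalues, the Gauss, Codazzi and Riccati equations give
\begin{align}\label{eq:gauss}
\widehat\Ric(\partial_t,\partial_t)=-\tr A^2,\quad
\widehat\Ric(\partial_t,\cdot)|_{TM}=\Div_{g_t}A,\quad
\widehat\Ric|_{TM}=\Ric_{g_t}-(\tr A)g_t(A\cdot,\cdot).
\end{align}
Also, $i\partial\bar\partial t=-(1/2)d(dt\circ J)$, and $dt\circ J$ restricts to $\eta$ on a K\"ahler horosphere. This is why K\"ahler horospheres are contact metric manifolds.

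\subsection{An extension theorem}

\begin{Prop}\label{prop:extension}
Suppose that $M$ is complete, $h^3=h$, and $Q=-\lambda I+(2n+2)A$. Then $\hat g=dt^2+g(e^{2tA}\cdot,\cdot)$ is a complete K\"ahler metric on $\hat M:=\R\times M$ with $\widehat\Ric=-\lambda\hat g$ and potential $t$. The K\"ahler horosphere $\{t=0\}$ is $M$.
\end{Prop}

\begin{proof}
Completeness follows from $g_t\ge e^{-4|t|}g$. Define $J$ by $J\xi=e^{2t}\partial_t$, $J\partial_t=-e^{-2t}\xi$, and $J=\ph_t:=\ph e^{2th}$ on $H$. It is almost Hermitian, with fundamental form
\[
\hat\omega=e^{2t}(\omega-dt\wedge\eta)=-(1/2)d(dt\circ J),
\]
and it induces the given structure on $\{t=0\}$.

We show that $J$ is integrable. Lemma~\ref{lem:curv}~(2) gives $\nabla_\xi h=-4\ph h$, so that $\Lie_\xi h=\nabla_\xi h-[P,h]=2\ph(h^2-h)$. Together with $\Lie_\xi\ph=2h$ and $h^3=h$, this yields $\Lie_\xi(\ph h)=\Lie_\xi(\ph h^2)=2h$. Since $e^{2th}=I+(\sinh 2t)h+(\cosh 2t-1)h^2$, we obtain
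\[
\Lie_\xi\ph_t=2e^{2t}h,\qquad \partial_t\ph_t=-2h\ph_t .
\]
The $i$-eigenbundle of $J$ is spanned by $V:=e^{-2t}\xi-i\partial_t$ and the $i$-eigenbundle $\fr q\subset H\otimes\C$ of $\ph_t$. By the last formulas, $\Lie_V\ph_t$ vanishes on $\fr q$, that is, $[V,\fr q]\subset\fr q$. Since $\omega$ vanishes on $\fr q$, the bracket defines a tensor $\mathcal T:\Lambda^2\fr q\to(H\otimes\C)/\fr q$, and $\Lie_V\mathcal T=0$ by the Jacobi identity. On the product of $\R$ with an orbit of $\xi$, this is a linear Cauchy--Riemann system. As $\mathcal T$ vanishes along $t=0$, it vanishes identically. Hence $\hat M$ is K\"ahler.

We have $\tr A=2n+2$, and $\lambda=2n+4+\tr h^2=\tr A^2$ by Lemma~\ref{lem:curv}~(2). By \eqref{eq:gauss}, the tensor $\widehat\Ric+\lambda\hat g$ vanishes on $TM$ at $t=0$. Being $J$-invariant, it vanishes on $T\hat M$ there. In coordinates,
\[
(\Div_{g_t}A)_j=(\det g_t)^{-1/2}\partial_i\bigl((\det g_t)^{1/2}A^i_j\bigr)-(1/2)\tr(Ag_t^{-1}\partial_jg_t),
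\]
which is independent of $t$ because $\tr A$ and $\tr A^2$ are constant. Thus $(\widehat\Ric+\lambda\hat g)(\partial_t,\cdot)=0$ everywhere. The corresponding closed $(1,1)$-form is therefore invariant under $\partial_t$, and so it is zero.
\end{proof}

We will also use the following standard fact. A simply-connected complete K\"ahler--Einstein manifold with nonzero Einstein constant has no flat or hyperk\"ahler de Rham factor, and hence has only finitely many parallel orthogonal complex structures. Therefore its connected groups of isometries act holomorphically.

\subsection{Horospheres in Siegel domains}

Let $\Omega\subset\R^k$, $k\ge1$, be an open convex cone containing no line. Let $F:\C^l\times\C^l\to\C^k$ be Hermitian, with $F(w,w)\in\overline\Omega\setminus\{0\}$ for $w\ne0$. The corresponding \textit{Siegel domain} is
\[
\U:=\{(z,w)\in\C^k\times\C^l\mid \operatorname{Im}z-F(w,w)\in\Omega\},\qquad k+l=n+1 .
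\]
It is convex and biholomorphic to a bounded domain. Hence it has a unique complete K\"ahler metric $\hat g$ with $\widehat\Ric=-\lambda\hat g$, where we choose $\lambda:=4k+2l$, and all automorphisms preserve $\hat g$ (\cite{CY,MY}). We define a K\"ahler potential and a hypersurface by
\[
t:=(1/\lambda)\log\det(\hat g_{i\bar j}),\qquad M(\U):=\{t=0\}.
\]
For homogeneous $\U$, the constancy of $|\nabla t|$ is due to Kai and Ohsawa (\cite{KO}), and the soliton property also follows from the work of Lauret (\cite{Lauret}), as in \cite{CHKTT}. For $l=0$, the solitons below are of the type considered by Lott (\cite{Lott}); see also \cite{LT}.

\begin{proof}[Proof of Theorem~\ref{thm:siegel}]
The maps $(z,w)\mapsto(z+x+2iF(w,b)+iF(b,b),w+b)$, with $x\in\R^k$ and $b\in\C^l$, form a group $\mathcal N$ acting freely on $\U$. Each orbit meets $i\Omega\times\{0\}$ once. These maps have Jacobian one, so $t=u(\operatorname{Im}z-F(w,w))$ for a function $u$ on $\Omega$. The dilations $\delta_s(z,w):=(e^{2s}z,e^sw)$ satisfy $t\circ\delta_s=t-s$, by the choice of $\lambda$. Hence $\sum u_iy_i=-1/2$ and $\sum_j u_{ij}y_j=-u_i$.

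Write $z=x+iy$. At $(iy,0)$, the $y$-, $w$- and $x$-directions are mutually orthogonal, and the metric in the $y$-directions is $(1/2)\sum u_{ij}dy_idy_j$. Thus $\nabla t=-2\sum y_i\partial_{y_i}$ and $|\nabla t|=1$ there. By $\mathcal N$-invariance, $|\nabla t|=1$ everywhere. So $M(\U)\cong\mathcal N\times(\Omega/\R_+)$ is a complete K\"ahler horosphere, diffeomorphic to $\R^{2n+1}$.

Let $A'$ be the $\mathcal N$-invariant endomorphism with eigenvalues $0,1,2$ on the $y$-, $w$- and $x$-directions at $(iy,0)$. Let $\Phi_s$ be the flow of $\nabla t$. The flow $\psi_s:=\delta_s\circ\Phi_s$ preserves $t$, fixes $i\Omega\times\{0\}$ pointwise, and normalizes $\mathcal N$. Its differential at $(iy,0)$ is $e^{sA'}$. Hence
\[
\Phi_s^*\hat g=\psi_s^*\hat g=\hat g(e^{2sA'}\cdot,\cdot).
\]
It follows that $\U=\R\times M(\U)$ with $\hat g=dt^2+g(e^{2tA'}\cdot,\cdot)$. Since $\tr A'=2n+2$, formula \eqref{eq:gauss} gives $Q=-\lambda I+(2n+2)A'$. Thus \eqref{eq:soliton} holds, where $X$ is $2n+2$ times the generator of $\psi_s$, and $Q$ is not scalar. As $A'$ is the Hessian of $t$, we have $\nabla\xi=-\ph A'$. By \eqref{eq:structure}, the symmetric endomorphism $A'-A$ is a multiple of $\eta\otimes\xi$. It is traceless, so $A'=A$. This proves (1).

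The eigenvalues of $A$ show that $h^3=h$, so $\U$ is the extension of $M(\U)$ in Proposition~\ref{prop:extension}. Indeed, the two complex structures are parallel and agree along $t=0$. Hence isomorphisms of horospheres extend to biholomorphisms. Conversely, biholomorphic Siegel domains are linearly equivalent (\cite{KMO}). An affine equivalence changes $t$ by a constant, which can be removed by a dilation. This proves (2).

A homogeneous Siegel domain is affinely homogeneous (\cite{KMO,PS}). An affine automorphism mapping one point of $M(\U)$ to another preserves $t$, and so (H) holds. On the other hand, isometries of $M(\U)$ preserve $Q$ and $A$, and so extend to $\U$. If they are transitive on $M(\U)$, then their identity component and the dilations generate a transitive group of biholomorphisms of $\U$. This proves (3).
\end{proof}

\section{Proof of the main theorem: the homogeneous case}\label{sec:H}

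In this section, we assume (H). By Proposition~\ref{prop:shrink}, we may suppose that $\lambda>0$. We use Theorem~\ref{thm:modification}, and regard all tensors as left-invariant tensors on the simply-connected group with Lie algebra $\fr r$. The elements of $\fr t$ are skew-symmetric derivations of $\fr r$, and commute with $D$. Put $\varepsilon:=\sigma\circ D$. It vanishes on $[\fr r,\fr r]$, and \eqref{eq:modification} gives
\begin{align}\label{eq:defect}
D[Y,Z]-[DY,Z]-[Y,DZ]=\varepsilon(Z)Y-\varepsilon(Y)Z .
\end{align}
The main point is to show that $\varepsilon(\fr r)$ preserves the contact metric structure.

\subsection{Skew-symmetric derivations}

We regard $H\subset\fr r$ as a Hermitian vector space by means of $\ph$. Its skew-symmetric endomorphisms which anticommute with $\ph$ form a complex vector space, under left multiplication by $\ph$. This space is identified with $\Lambda^2_\C H$ by the complex bilinear product
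\[
Y\barwedge Z:=Y\wedge Z-\ph Y\wedge\ph Z .
\]
For $K\in\fr t$, put $\zeta:=K\xi\in H$, and let $a\in\Lambda^2_\C H$ be the $H$-part of $[K,\ph]$. Then $[K,\ph]=a+\xi\wedge\ph\zeta$.

\begin{Lem}\label{lem:K}
We have the following$:$
\begin{enumerate}
\item $g(\zeta,[Y,Z])=2g([K,\ph]Y,Z)$ for $Y,Z\in\fr r$.
\item $\nabla^H_\xi a=0$, and $\nabla^H_Ya=\zeta\barwedge AY$ for $Y\in H$. Moreover $Aa\zeta=0$.
\item If $K_1,\dots,K_m\in\fr t$ and the $[K_j,\ph]$ are linearly independent over $\R$, then the corresponding $a_j$ are linearly independent over $\C$.
\end{enumerate}
\end{Lem}

\begin{proof}
The isometric automorphisms $e^{sK}$ carry the structure to other CR-integrable contact metric structures with the same metric. Differentiating $\eta([Y,Z])=2\omega(Y,Z)$ at $s=0$ gives (1). Differentiating \eqref{eq:structure} gives $\nabla_Y[K,\ph]=\zeta\wedge AY+\xi\wedge[K,A]Y$, whose $H$-part is the formula for $\nabla^Ha$. Since $|a|$ is constant, we have $0=\tr(a\nabla^H_Ya)=4g(a\zeta,AY)$ for $Y\in H$. This proves (2).

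For (3), let $K,K'\in\fr t$ satisfy $a+\ph a'=0$. By (2), $(\zeta+\ph\zeta')\barwedge AY=0$ for all $Y\in H$. Since $AH$ spans $H$ over $\C$ and $n\ge2$, we have $\zeta+\ph\zeta'=0$. Hence $[K,\ph]=-\ph a'+\xi\wedge\zeta'$. As $K$ and $K'$ commute,
\[
0=\tr([K,\ph]K')=(1/2)|a'|^2+2|\zeta'|^2 .
\]
Thus $[K',\ph]=[K,\ph]=0$, which proves (3).
\end{proof}

\begin{Prop}\label{prop:contact}
Every element of $\varepsilon(\fr r)$ commutes with $\ph$. Furthermore, $D\xi=f\xi$ and $D\ph+\ph D=f\ph$ for some $f>0$.
\end{Prop}

\begin{proof}
Write $D\xi=f\xi+v$ with $v\in H$. Choose linearly independent $1$-forms $\theta_1,\dots,\theta_m$ and elements $K_j\in\fr t$, with the $[K_j,\ph]$ linearly independent, such that
\[
[\varepsilon(Y),\ph]=\sum\theta_j(Y)[K_j,\ph].
\]
The $\theta_j$ vanish on $[\fr r,\fr r]$. Put $\omega_D:=\omega(D\cdot,\cdot)+\omega(\cdot,D\cdot)=(D\ph+\ph D)^\flat$. Applying $\eta$ to \eqref{eq:defect}, we obtain
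\begin{align}\label{eq:two}
2(f\omega-\omega_D)(Y,Z)+g(v,[Y,Z])=\sum(\theta_j\wedge\zeta_j^\flat)(Y,Z).
\end{align}
Next, $d\omega=0$ and \eqref{eq:defect} give
\[
d\omega_D(W,Y,Z)=\sum_{\mathrm{cyclic}}\omega(\varepsilon(W)Y-\varepsilon(Y)W,Z)=-\sum(\theta_j\wedge[K_j,\ph]^\flat)(W,Y,Z).
\]
By Lemma~\ref{lem:curv}~(3), the form $\omega_D+\eta\wedge(\ph v)^\flat$ is closed. Therefore
\begin{align}\label{eq:three}
\sum\theta_j\wedge[K_j,\ph]^\flat=-2\omega\wedge(\ph v)^\flat-\eta\wedge d(\ph v)^\flat .
\end{align}

Let $Y,Z\in H^{1,0}$, so that $[Y,Z]\in H^{1,0}$. On $(\xi,Y,Z)$, equation \eqref{eq:three} reads
\[
\sum\theta_j(\xi)g(a_jY,Z)-i\sum(\theta_j\wedge\zeta_j^\flat)(Y,Z)=-i\,g(v,[Y,Z]).
\]
Both $\omega$ and $\omega_D$ vanish on $(Y,Z)$, so \eqref{eq:two} yields $\sum\theta_j(\xi)a_j=0$. By Lemma~\ref{lem:K}~(3), $\theta_j(\xi)=0$. Thus $\theta_j$ is dual to a nonzero vector $u_j\in H$. Evaluating \eqref{eq:three} on $(W+i\ph W,Y,Z)$, we obtain
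\begin{align}\label{eq:key}
\sum\bigl(g(W,u_j)+g(W,\ph u_j)\ph\bigr)a_j=2\,v\barwedge W\qquad(W\in H).
\end{align}
Suppose that $v=0$. Then \eqref{eq:key} and Lemma~\ref{lem:K}~(3) imply $m=0$, and \eqref{eq:two} gives $\omega_D=f\omega$. Hence $\tr D=(n+1)f$, which is positive by \eqref{eq:trace}. So it remains to exclude the case $v\ne0$.

Assume $v\ne0$. The coefficients in \eqref{eq:key} are the Hermitian products of $W$ and $u_j$. Comparing the kernels of the two sides, we see that the $u_j$ span $(\C v)^\perp$ over $\C$. In particular $m\ge n-1$. Also, $v\barwedge H$ lies in the complex span of the $a_j$.

On left-invariant sections of $H$, write $\nabla_\xi=-\ph L$, where $L$ is Hermitian. Since $\nabla^H_\xi a_j=0$, we have
\begin{align}\label{eq:L}
La_j+a_jL=0,\qquad Lv\barwedge W+v\barwedge LW=0\quad(W\in H).
\end{align}
The operator $N:=\operatorname{ad}_\xi|_H$ equals $-\ph L+\ph A$. Its transpose is $\ph G$, where $G:=L-I+h$ is symmetric. We now use $\theta_j\circ N=0$, and put $Y=\xi$ in Lemma~\ref{lem:K}~(1) and in \eqref{eq:two}. This gives
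\begin{align}\label{eq:G}
Gu_j=0,\qquad G\zeta_j=-2\zeta_j,\qquad Gv=2v .
\end{align}
By Lemma~\ref{lem:K}~(1), the $\zeta_j$ are linearly independent over $\R$.

Let $n\ge3$. Then \eqref{eq:L} implies that $Lv=cv$ and $L=-c$ on $(\C v)^\perp$, for some $c\in\R$. Since $G\ph+\ph G=2\ph(L-I)$, we obtain
\[
G\ph u_j=-(2c+2)\ph u_j,\qquad G\ph v=(2c-4)\ph v .
\]
The eigenvectors $u_j,\ph u_j,v,\ph v$ span $H$, and the eigenvalue $-2$ has multiplicity at least $m\ge2$. Hence $c=0$, and $\zeta_1$ lies in the real span of the $\ph u_j$. Thus $\ph\zeta_1\perp[\fr r,\fr r]$. For $Y,Z\in H^{1,0}$, Lemma~\ref{lem:K}~(1) then gives $0=g(\ph\zeta_1,[Y,Z])=-2i\,g(a_1Y,Z)$. This contradicts $a_1\ne0$.

Let $n=2$. Then $w:=a_1\zeta_1$ is nonzero, and $H$ is the orthogonal sum of $\C\zeta_1$ and $\C w$. We have $hw=-w$ by Lemma~\ref{lem:K}~(2), so $h$ preserves both lines. By \eqref{eq:G} and \eqref{eq:L}, there is $c\in\R$ with $L\zeta_1=c\zeta_1$, $h\zeta_1=-(1+c)\zeta_1$ and $Lw=-cw$. Therefore $\zeta_1,\ph\zeta_1,w,\ph w$ are eigenvectors of $G$ with eigenvalues $-2$, $2c$, $-c-2$, $-c$. Both $0$ and $2$ must occur, which forces $c=-2$. Then $u_1\in\R w$ and $v\in\R\ph w$. This contradicts $u_1\perp\C v$.
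\end{proof}

\subsection{Constructing the domain}

\begin{Prop}\label{prop:H}
We have $h^3=h$ and $D=(2n+2)A$.
\end{Prop}

\begin{proof}
The operator $N=\operatorname{ad}_\xi|_H$ has skew-symmetric part $\nabla_\xi+\ph$ and symmetric part $\ph h$. Hence $[N,\ph]=2h$ and $[N,N^t]=2\ph\nabla_\xi h-4h$. By Proposition~\ref{prop:contact}, the skew-symmetric derivation $\sigma(\xi)=\varepsilon(\xi)/f$ commutes with $\ph$ and annihilates $\xi$. So it commutes with $N$ and $N^t$. Put $N_0:=N-\sigma(\xi)$. Then \eqref{eq:defect} and Lemma~\ref{lem:curv}~(2) give, on $H$,
\begin{align}\label{eq:sl2}
[D,N_0]=fN_0,\qquad [N_0,\ph]=2h,\qquad D-f/2=2nh+(1/2)[N_0,N_0^t].
\end{align}
Let $H_d$ be the $d$-eigenspace of $D|_H$. We have $\ph H_d=H_{f-d}$ and $N_0H_d\subset H_{d+f}$. By the last equation in \eqref{eq:sl2}, $h$ preserves each $H_d$. But for $Y\in H_d$, we have $2hY=N_0\ph Y-\ph N_0Y$ with $N_0\ph Y\in H_{2f-d}$ and $\ph N_0Y\in H_{-d}$. Since $f\ne0$, it follows that $N_0$ vanishes on $H_d$ unless $d=0$.

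Consequently $N_0$, $N_0^t$ and $h$ vanish on $H_d$ for $d\ne0,f$, and such an eigenvalue must be $f/2$. Let $\{Y_j\}$ be an orthonormal basis of $H_f$ with $hY_j=s_jY_j$. Then $N_0\ph Y_j=2s_jY_j$, and \eqref{eq:sl2} gives $f/2=2ns_j+2s_j^2$. Hence Lemma~\ref{lem:end} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under {\upshape(H)}]
By Propositions~\ref{prop:H} and \ref{prop:extension}, $M$ is a K\"ahler horosphere in $\hat M=\R\times S$. Since $A$ is a symmetric derivation of $\fr s$, the automorphisms $e^{sA}$ of $S$ give isometries $(t,p)\mapsto(t-s,e^{sA}p)$ of $\hat M$. Together with $S$, they generate a simply transitive completely solvable group $\hat S$. It acts holomorphically, and $\hat\omega=-(1/2)d(dt\circ J)$ is the differential of a left-invariant form. Thus its Lie algebra $\hat{\fr s}$ is a normal $j$-algebra.

By the theory of Pyatetskii-Shapiro (\cite{PS}), $\hat M$ is biholomorphic to a Siegel domain $\U$ on which $\hat S$ acts affinely, and $\hat{\fr s}=[\hat{\fr s},\hat{\fr s}]+J[\hat{\fr s},\hat{\fr s}]$. Put $t':=(1/\lambda)\log\det(\hat g_{i\bar j})$ in the coordinates of $\U$. Affine maps have constant Jacobian, so $\theta:=d(t-t')$ is left-invariant. Since $t-t'$ is pluriharmonic, both $\theta$ and $\theta\circ J$ are closed, and so vanish on $[\hat{\fr s},\hat{\fr s}]$. Hence $\theta=0$. In particular $|\nabla t'|=1$, which singles out the scaling of $\hat g$ used in Section~\ref{sec:models}. A dilation now maps $M$ onto $M(\U)$.
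\end{proof}

Corollary~\ref{cor} follows from this and Theorem~\ref{thm:siegel}. For the $(0,4)$-space, $\hat{\fr s}$ is the solvable model of $G_2^*(\R^{n+3})$ used in \cite{CHKTT}.

\begin{Remark}
CR-integrability is not automatic. Consider the nilpotent Lie algebra with orthonormal basis $e_1,\dots,e_4,\xi$ and
\[
[e_1,e_2]=\sqrt6\,e_3,\qquad [e_1,e_3]=\sqrt6\,e_4,\qquad [e_1,e_4]=[e_2,e_3]=2\xi .
\]
With $\ph e_1=e_4$ and $\ph e_2=e_3$, it is a contact metric nilsoliton, since $Q=-11I+3\operatorname{diag}(1,2,3,4,5)$. As $\lambda=11$ is odd, it is not of the form $M(\U)$.
\end{Remark}

\section{Proof of the main theorem: the case of condition (R)}\label{sec:R}

In this section, we assume (R). We write
\[
D=\alpha I+\beta h+\gamma\,\eta\otimes\xi,\qquad f:=\alpha+\gamma,\qquad \nu:=2n-\beta,\qquad T:=\tr h^2 .
\]
By Lemma~\ref{lem:curv}~(2), $T$ is constant and $\nabla_\xi h=(\nu-2)\ph h$. Hence $\ell=I_H-h^2+(2-\nu)h$. Our first aim is to compute $\Lie_XQ=\square D$.

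\begin{Lem}\label{lem:box}
We have $\square I=-2Q$ and
\begin{align*}
\square(\eta\otimes\xi)&=2(2n+T)\,\eta\otimes\xi-4I_H+2\nu h,\\
\square h&=2\nu T\,\eta\otimes\xi-2TI_H+4h^3-\beta\nu h .
\end{align*}
\end{Lem}

\begin{proof}
The first formula is clear. Put $\tau:=-\ph h$, so that $P=\tau-\ph$ and $\Lie_\xi g=2\tau^\flat$. We have $\Div\ph=2n\xi$ by \eqref{eq:structure}, and $\Div P^t=Q\xi$ since $\Div\xi=0$. Thus $\Div\tau=-T\xi$ and $\Delta\xi=-(2n+T)\xi$. The second formula now follows from $PP^t=(I_H-h)^2$ and $\mathring R(\eta\otimes\xi)=\ell$.

We compute $\square h$ from $\square\tau$. Take $B=\tau$ in \eqref{eq:variation}. Then $\dot Q=\beta\Lie_\xi h=\beta(\nu\ph h+2\ph h^2)$, $[Q,\tau]=2\beta\ph h^2$, and $W=-T\xi$. Therefore $\square\tau=(2T-\beta\nu)\tau$. For $B=\tau$ or $B=h$, the $H$-part of $\square B$ is
\[
\square_0B+BPP^t+PP^tB-2\tr(hB)(I_H+h)+2ABA,
\]
where $\square_0$ is defined on $H$ like $\square$, but with $\nabla^H$ and $\tilde R$. For $B=\tau$ this is $\square_0\tau+4\tau$, and for $B=h$ it is $\square_0h+4h+4h^3-2T(I_H+h)$. By Lemma~\ref{lem:curv}~(1) and $h=\ph\tau$, we have $\square_0h=\ph\square_0\tau$. This gives the $H$-part of $\square h$. Also,
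\[
g((\square h)\xi,\xi)=-2\tr(hPP^t)-2\tr(\ell h)=2\nu T .
\]

It remains to show that $g((\square h)\xi,Y)=0$ for $Y\in H$. With an orthonormal frame $\{e_i\}$ of $H$, put $p:=\sum g((\nabla_{e_i}h)Y,\tau e_i)$ and $q:=\tr(\tau\nabla_Yh)$. From $\Delta(h\xi)=0$ and $\Div\tau\in\R\xi$, we obtain $g((\Delta h)\xi,Y)=-2p$. By Lemma~\ref{lem:curv}~(1),
\[
g((\mathring Rh)\xi,Y)=-\sum g(C(e_i,Y),\tau e_i)=q-p .
\]
Hence $g((\square h)\xi,Y)=4p-2q$. The same lemma allows us to replace $C(e_i,Y)$ by $C(\ph e_i,\ph Y)$ in the sum. This gives $q-p=p+\tr(h\nabla_{\ph Y}h)=p$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under {\upshape(R)}]
By \eqref{eq:trace} and Lemma~\ref{lem:box}, we have $\Lie_XQ=c_1I_H+c_2\,\eta\otimes\xi+\chi(h)$, where $c_1$ is a constant and
\[
c_2=4n(\gamma-\alpha)+2T(f+\beta\nu),\qquad \chi(s)=4\beta s^3+(2\nu\gamma-2\alpha\beta-\beta^2\nu)s .
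\]
If $Y,Z$ are eigenvector fields of $Q$ with the same constant eigenvalue, then $g((\Lie_XQ)Y,Z)=0$. Taking $Y=Z=\xi$ gives $c_2=0$. Since $\tr Q$ is constant, $c_1=0$ too.

Suppose that $h=0$. Then $\alpha=\gamma$, and $Q$ has constant eigenvalues. The conclusion follows from Proposition~\ref{prop:shrink} if $\lambda<0$, and from Lemma~\ref{lem:end} and Proposition~\ref{prop:extension} if $\lambda>0$.

Suppose that $h\ne0$. If $\beta=0$, then $Q$ is a constant scalar on $H$, so $\chi(h)=4n\gamma h$ vanishes and $M$ is Einstein. Hence $\beta\ne0$. Differentiating the traces of the powers of $D-\alpha I$ along $X$, we obtain
\[
\beta\,X(\tr h^{2m})=2m\tr(h^{2m-1}\chi(h))\qquad(m\ge1).
\]
Since $\tr h^2$ is constant, induction shows that all $\tr h^{2m}$ are constant. It then follows that $\tr\chi(h)^2=0$. Therefore $\Lie_XQ=0$, and the nonzero eigenvalues of $h$ are constants $\pm s$, each of some multiplicity $r\ge1$. If $\lambda<0$, we conclude by Proposition~\ref{prop:shrink}. So let $\lambda>0$.

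Since $\Lie_XD=0$, the local flow of $X$ pulls $g$ back to $g_t:=g(e^{2tD}\cdot,\cdot)$, and $g_t$ has the same Ricci operator $Q$. For $g_t$, the unit vector field $e^{-ft}\xi$ is geodesic and divergence-free. Its Ricci curvature is thus the squared norm of the skew-symmetric part of its covariant derivative, minus that of the symmetric part. The first norm is computed from $d\eta=-2\omega$. For the second, we choose along an orbit of $\xi$ an orthonormal frame $\{Y_j,\ph Y_j\}$ with $hY_j=s_jY_j$ and $\nabla_\xi Y_j=(\nu/2-1)\ph Y_j$. It satisfies $[\xi,Y_j]=(s_j+\nu/2)\ph Y_j$ and $[\xi,\ph Y_j]=(s_j-\nu/2)Y_j$. We obtain, for small $t$,
\[
2n-T=2n\,e^{2(\gamma-\alpha)t}-\frac r2\,e^{-2ft}\Bigl((s+\nu/2)e^{-2\beta st}+(s-\nu/2)e^{2\beta st}\Bigr)^2 .
\]
If $s^2\ne\nu^2/4$, then the last term contains three distinct exponentials with nonzero coefficients, and the two other terms cannot cancel them. Hence we may choose the sign of $s$ so that $\nu=-2s$, and the identity becomes
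\[
2n-T=2n\,e^{2(\gamma-\alpha)t}-T\,e^{(4\beta s-2f)t}.
\]
The two exponents must coincide, which means that $\gamma=\beta s$. Then $\chi(s)=0$ gives $\alpha=\beta s$. Since $\beta=2n+2s$, we have $f=2\beta s=4s(s+n)$. Thus the assumptions of Lemma~\ref{lem:end} hold, and Proposition~\ref{prop:extension} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} D.~Alekseevsky, Y.~Nikolayevsky, Einstein extensions of Riemannian manifolds, \textit{Trans. Amer. Math. Soc.} \textbf{374} (2021).

\bibitem{BS} J.~Berndt, Y.~J.~Suh, Contact hypersurfaces in K\"ahler manifolds, \textit{Proc. Amer. Math. Soc.} \textbf{143} (2015).

\bibitem{Besse} A.~L.~Besse, \textit{Einstein manifolds}, Springer, 1987.

\bibitem{Blair} D.~E.~Blair, \textit{Riemannian geometry of contact and symplectic manifolds}, second edition, Birkh\"auser, 2010.

\bibitem{BKP} D.~E.~Blair, T.~Koufogiorgos, B.~J.~Papantoniou, Contact metric manifolds satisfying a nullity condition, \textit{Israel J. Math.} \textbf{91} (1995).

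\bibitem{BL} C.~B\"ohm, R.~A.~Lafuente, Non-compact Einstein manifolds with symmetry, \textit{J. Amer. Math. Soc.} \textbf{36} (2023).

\bibitem{CM} B.~Cappelletti-Montano, Einstein contact metrics with integrable CR structure, arXiv:2611.18263.

\bibitem{CZ} L.~Cheng, Y.~Zhang, Perelman-type no breather theorem for noncompact Ricci flows, \textit{Trans. Amer. Math. Soc.} \textbf{374} (2021).

\bibitem{CY} S.-Y.~Cheng, S.-T.~Yau, On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation, \textit{Comm. Pure Appl. Math.} \textbf{33} (1980).

\bibitem{Cho} J.~T.~Cho, Contact hypersurfaces and CR-symmetry, \textit{Ann. Mat. Pura Appl.} \textbf{199} (2020).

\bibitem{CHKTT} J.~T.~Cho, T.~Hashinaga, A.~Kubo, Y.~Taketomi, H.~Tamaru, Realizations of some contact metric manifolds as Ricci soliton real hypersurfaces, arXiv:1702.07256.

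\bibitem{DST} M.~Dom\'inguez-V\'azquez, V.~Sanmart\'in-L\'opez, H.~Tamaru, Codimension one Ricci soliton subgroups of solvable Iwasawa groups, \textit{J. Math. Pures Appl.} \textbf{152} (2021).

\bibitem{FG} M.~Fern\'andez-L\'opez, E.~Garc\'ia-R\'io, On gradient Ricci solitons with constant scalar curvature, \textit{Proc. Amer. Math. Soc.} \textbf{144} (2016).

\bibitem{GS} A.~Ghosh, R.~Sharma, A classification of Ricci solitons as $(k,\mu)$-contact metrics, in: \textit{Real and complex submanifolds}, Springer, 2014.

\bibitem{GW} C.~S.~Gordon, E.~N.~Wilson, Isometry groups of Riemannian solvmanifolds, \textit{Trans. Amer. Math. Soc.} \textbf{307} (1988).

\bibitem{HPW} C.~He, P.~Petersen, W.~Wylie, Warped product Einstein metrics on homogeneous spaces and homogeneous Ricci solitons, arXiv:1302.0246.

\bibitem{J1} M.~Jablonski, Homogeneous Ricci solitons, \textit{J. Reine Angew. Math.} \textbf{699} (2015).

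\bibitem{J2} M.~Jablonski, Strongly solvable spaces, \textit{Duke Math. J.} \textbf{164} (2015).

\bibitem{J3} M.~Jablonski, Maximal symmetry and unimodular solvmanifolds, \textit{Pacific J. Math.} \textbf{298} (2019).

\bibitem{KO} C.~Kai, T.~Ohsawa, A note on the Bergman metric of bounded homogeneous domains, \textit{Nagoya Math. J.} \textbf{186} (2007).

\bibitem{KMO} W.~Kaup, Y.~Matsushima, T.~Ochiai, On the automorphisms and equivalences of generalized Siegel domains, \textit{Amer. J. Math.} \textbf{92} (1970).

\bibitem{LT} R.~A.~Lafuente, A.~Thompson, Expanding Ricci solitons and Higgs bundles, preprint.

\bibitem{Lauret} J.~Lauret, Ricci soliton solvmanifolds, \textit{J. Reine Angew. Math.} \textbf{650} (2011).

\bibitem{Lott} J.~Lott, On the long-time behavior of type-III Ricci flow solutions, \textit{Math. Ann.} \textbf{339} (2007).

\bibitem{MY} N.~Mok, S.-T.~Yau, Completeness of the K\"ahler--Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions, \textit{Proc. Sympos. Pure Math.} \textbf{39} (1983).

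\bibitem{PS} I.~I.~Pyatetskii-Shapiro, \textit{Automorphic functions and the geometry of classical domains}, Gordon and Breach, 1969.

\bibitem{Tanno} S.~Tanno, Variational problems on contact Riemannian manifolds, \textit{Trans. Amer. Math. Soc.} \textbf{314} (1989).

\end{thebibliography}

\end{document}
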